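\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{bthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\La}{\Lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\kl}{[\![}
\newcommand{\kr}{]\!]}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\udim}{udim}
\DeclareMathOperator{\Kos}{Kos}

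\begin{document}

\title[The Auslander condition for non-compact groups]{On the Auslander condition for the Iwasawa algebra of a non-compact $p$-adic Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Venjakob, the Iwasawa algebra of a compact $p$-adic Lie group without $p$-torsion is Auslander regular. We extend this theorem to non-compact groups. Let $G$ be the group of points of a connected linear algebraic group over a $p$-adic field $F$. Then $\zp\kl G\kr$ has finite injective dimension, and it satisfies the Auslander condition up to a shift. The optimal shift is the split rank of $G$ modulo its centre. The same is true of $\fp\kl G\kr$ if $G$ is reductive or $F\neq\qp$. For the affine group of $\qp$, however, no shift is needed in characteristic $p$.
\end{abstract}

\maketitle

\section*{Introduction}

For a module $M$ over a ring $R$ put $\E^m(M)=\Ext^m_R(M,R)$, and let $j(M)=\inf\{m\mid \E^m(M)\neq0\}$ be its grade. A Noetherian ring satisfies the \emph{Auslander condition} if $j(N)\geq m$ whenever $M$ is finitely generated and $N\subseteq\E^m(M)$. Venjakob \cite{V} proved that the Iwasawa algebras $\zp\kl G\kr$ and $\fp\kl G\kr$ of a compact $p$-adic Lie group without $p$-torsion are Auslander regular: they have finite global dimension and satisfy this condition. The dimension theory of Iwasawa modules and of admissible representations rests on this result. It has since been extended to compact groups with torsion, whose Iwasawa algebras are Auslander--Gorenstein (see \cite[\S5]{AB}), and to Banach algebras of distributions \cite{ST}. Restrictions on the grades that can occur were found in \cite{AW,T2}.

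The groups in the Langlands programme are mostly not compact. The Iwasawa algebra of such a group is its ring of compactly supported measures \cite{Ko,Sh}, also called the augmented Iwasawa algebra. It is rarely Noetherian. In characteristic $p$ it is coherent for $SL_2(F)$ by Shotton \cite{Sh}, but not for $GL_3(F)$ by Timmins \cite{T1}. Venjakob's theorem is therefore applied after restriction to a compact open subgroup, as in Kohlhaase's duality theory \cite{Ko}. We are not aware of earlier work on the following question.
\begin{quote}
How much of Auslander regularity holds for the Iwasawa algebra of the whole group?
\end{quote}

Let $0\to R\to I^0\to I^1\to\cdots$ be the minimal injective resolution of the left module $R$, and write $\fd$ for flat dimension. We call
\[\df R=\sup_{c\geq0}\,(\fd I^c-c)\]
the \emph{defect} of $R$. A Noetherian ring satisfies the Auslander condition if and only if its defect is zero \cite[Thm.\ 3.7]{FGR}. Noetherian rings of positive defect were studied by Auslander--Reiten \cite{AR} and Huang--Iyama \cite{HI}. Over an arbitrary ring one has
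\[j(N)\geq m-\df R\]
for every subquotient $N$ of $\E^m(M)$, provided that $M$ is of type $FP_\infty$, i.e.\ has a resolution by finitely generated projectives.

Let $F$ be a finite extension of $\qp$, let $\bG$ be a connected linear algebraic group over $F$, and put $G=\bG(F)$. Denote by $\rho(\bG)$ the rank of the group generated by the weights of a maximal split torus on the Lie algebra. This is the split rank of $\bG$ modulo its centre. Our main result answers the question for these groups.

\begin{bthm}[Theorems \ref{upper} and \ref{exact}]
The ring $\zp\kl G\kr$ has finite injective dimension, and it has finite global dimension if and only if $G$ has no element of order $p$. Moreover
\[\df\zp\kl G\kr=\rho(\bG).\]
Thus $j(N)\geq m-\rho(\bG)$ whenever $M$ is of type $FP_\infty$ and $N\subseteq\E^m(M)$, and there are modules for which equality holds.
\end{bthm}

For example, the defect for $GL_n(F)$ is $n-1$. The unshifted condition holds exactly when all split tori of $\bG$ are central, as for tori, unipotent groups and unit groups of division algebras. The upper bound is valid for every closed subgroup of $G$. It is a case of Theorem \ref{general}, which concerns $p$-adic Lie groups acting on a contractible complex. For a compact group acting on a point that statement is Venjakob's theorem, which we use and do not reprove.

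The upper bound also holds in characteristic $p$, where it is usually sharp.

\begin{bthm}[Theorems \ref{upper}, \ref{exact} and \ref{reductive}]
One has $\df\fp\kl G\kr\leq\rho(\bG)$, with equality if $F\neq\qp$ or if $\bG$ is reductive. For reductive $\bG$, the injective hulls of $\zp\kl G\kr$ and of $\fp\kl G\kr$ have flat dimension exactly $\rho(\bG)$.
\end{bthm}

Some restriction is necessary here. The group $\qp\rtimes\qp^\times$, which underlies the theory of $(\varphi,\Gamma)$-modules, has $\rho=1$. Nevertheless we have the following.

\begin{bthm}[Theorem \ref{affine}]
The ring $\fp\kl\qp\rtimes\qp^\times\kr$ is coherent and has defect zero.
\end{bthm}

So the Auslander condition holds for $\fp\kl F\rtimes F^\times\kr$ if and only if $F=\qp$, and it does not lift from $\fp$ to $\zp$. We have not determined the defect of $\fp\kl G\kr$ for all non-reductive groups over $\qp$. For closed subgroups which are not algebraic we prove only the upper bound in general.

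Several ideas are borrowed. Resolving a module by the chains of a building is familiar from Schneider--Stuhler \cite{SS}, and the passage from lattices to compactly supported cohomology is that of Borel--Serre \cite{BS}. The comparison of the kernel and the cokernel of $t$ in \S4 is modelled on Emerton \cite{Em}. That Emerton's argument is special to $\qp$ is known from the work of Schraen \cite{Sc}, and this suggested the second example in \S3.1.

\section{Basic properties of $\La$-modules}

\subsection{Preliminaries}

Throughout, $\cO$ is $\zp$ or $\fp$, and $G$ is a finite-dimensional Lie group over $\qp$. We write $\La(G)=\cO\kl G\kr$ for the convolution ring of compactly supported $\cO$-valued measures on $G$. For compact $G$ this is the completed group algebra. For every open subgroup $U$ we have
\[\La(G)=\bigoplus_{g\in G/U}g\La(U)=\bigoplus_{g\in U\backslash G}\La(U)g.\]
In particular, injective $\La(G)$-modules are injective over $\La(U)$. Modules carry no topology. Inversion in $G$ interchanges left and right modules, so all statements about $\La(G)$ hold on both sides.

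The following lemma appears in \cite{T1} in characteristic $p$.

\begin{lem}\label{flat}
If $H\subseteq G$ is a closed subgroup, then $\La(G)$ is faithfully flat over $\La(H)$.
\end{lem}

\begin{proof}
Choose a compact open subgroup $K$ and put $K_g=gKg^{-1}$. Decomposing $G$ into double cosets $HgK$ gives an isomorphism of left $\La(H)$-modules
\[\La(G)\cong\bigoplus_{g\in H\backslash G/K}\La(H)\otimes_{\La(H\cap K_g)}\La(K_g).\]
The map $K_g\to(H\cap K_g)\backslash K_g$ has a continuous section. Hence $\La(K_g)$ is a non-empty product of copies of the Noetherian ring $\La(H\cap K_g)$, and so it is faithfully flat over that ring.
\end{proof}

\subsection{Defect and grade}

Let $R$ be a ring, $M$ a right module of type $FP_\infty$ and $I$ an injective left module. Since $P\otimes_RI\cong\Hom_R(\E^0(P),I)$ for finitely generated projective $P$, we have
\begin{equation}\label{tor}
\Tor^R_m(M,I)\cong\Hom_R(\E^m(M),I).
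\end{equation}

\begin{lem}\label{grade}
Every subquotient $N$ of $\E^m(M)$ satisfies $\Hom_R(N,I^c)=0$ for $c<m-\df R$. In particular $j(N)\geq m-\df R$.
\end{lem}

\begin{proof}
For these $c$ we have $\fd I^c<m$. Now use \eqref{tor} and the exactness of $\Hom_R(-,I^c)$.
\end{proof}

\begin{defn}
A ring \emph{realises the shift $r$} if there are modules $M$ and $N$ of type $FP_\infty$ and an integer $m$ with $N\subseteq\E^m(M)$ and $j(N)=m-r$.
\end{defn}

\begin{lem}\label{transfer}
Let $H\subseteq G$ be a closed subgroup. If $\La(H)$ realises the shift $r$, then so does $\La(G)$, and $\df\La(G)\geq r$.
\end{lem}

\begin{proof}
By Lemma \ref{flat}, induction is exact and faithful, preserves the type $FP_\infty$, and commutes with the functors $\E^i$ on modules of this type. The inequality follows from Lemma \ref{grade}.
\end{proof}

\subsection{Small groups}

Call a $p$-adic Lie group $U$ \emph{small} if it has a compact open normal subgroup $K$ with $U/K\cong\Z^s$ for some $s\geq0$. Closed subgroups of small groups are small.

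\begin{prop}\label{small}
Let $U$ be small.
\begin{enumerate}
\item $\La(U)$ is Noetherian and Auslander--Gorenstein. It has finite global dimension if $U$ has no element of order $p$.
\item Let $U'\subseteq U$ be open of finite index. Then restriction and induction preserve the grade of finitely generated modules, and $\La(U')$ and $\La(U)$ have the same injective dimension.
\end{enumerate}
\end{prop}

\begin{proof}
For compact groups, (1) is Venjakob's theorem together with its extension to groups with torsion \cite[\S5]{AB}. In general $\La(U)$ is an iterated skew Laurent extension of $\La(K)$. The Auslander--Gorenstein and Auslander regular properties pass from $R$ to $R[x;\sigma]$ for an automorphism $\sigma$ \cite[Thm.\ 4.2]{Ek}. They pass to the Ore localisation $R[x^{\pm1};\sigma]$ because $\E^i$ commutes with localisation.

Restriction of measures to $U'$ identifies $\La(U)$ with $\Hom_{\La(U')}(\La(U),\La(U'))$. Hence $\E^i$ commutes with restriction to $U'$. It commutes with induction by freeness. This gives (2).
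\end{proof}

We also recall that over an Auslander--Gorenstein ring
\begin{equation}\label{min}
j(M)=\min\{j(M'),j(M/M')\}
\end{equation}
for all finitely generated modules $M'\subseteq M$ \cite[Prop.\ 1.8]{Bj}.

\section{Auslander regularity up to a shift}

\subsection{The filtration by codimension}

Assume that $G$ has a small open subgroup $U_0$ which is commensurable with all its conjugates. For instance, $U_0$ may be any compact open subgroup. Let $\cS$ be the set of small open subgroups commensurable with $U_0$. It is stable under conjugation and finite intersections. Put $\La=\La(G)$, and let $I^\bullet$ be the minimal injective resolution of $\La$.

For $U\in\cS$ and a $\La(U)$-module $Y$, let $\T^c(Y)$ be the sum of the finitely generated submodules of grade at least $c$. We say that $Y$ has \emph{codimension $\geq c$} if $\T^c(Y)=Y$. By \eqref{min} this property is inherited by submodules, quotients, extensions and direct sums.

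By Proposition \ref{small}(2) and \eqref{min}, $\T^c(Y)$ does not change when $U$ is replaced by a smaller member of $\cS$. Suppose that $Y$ is a $\La(P)$-module for some subgroup $P\supseteq U$. Then $\T^c(Y)$ is the same for $U$ and for all its conjugates under $P$. Hence it is stable under $P$, and is a $\La(P)$-submodule.

\begin{lem}\label{vanish}
$\T^c(I^i)=0$ for $i<c$.
\end{lem}

\begin{proof}
Put $A=\La(U_0)$. We have $\T^c=\varinjlim\Hom_A(A/\mathfrak a,-)$, where $\mathfrak a$ runs through the left ideals with $j(A/\mathfrak a)\geq c$. As $I^\bullet$ is an injective resolution over $A$,
\begin{equation}\label{local}
H^i(\T^c(I^\bullet))=\varinjlim\Ext^i_A(A/\mathfrak a,\La).
\end{equation}
This vanishes for $i<c$, because $\La$ is free over the Noetherian ring $A$. By induction on $i$ we may assume that $\T^c(I^{i-1})=0$. Then the $\La$-submodule $\T^c(I^i)$ meets the kernel of $I^i\to I^{i+1}$ trivially. By minimality this kernel is essential in $I^i$.
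\end{proof}

\subsection{Groups acting on complexes}

\begin{thm}\label{general}
Suppose that $G$ acts on a contractible simplicial complex $X$ of dimension $n$. Assume that the stabiliser of each simplex fixes it pointwise and is the union of an increasing sequence of members of $\cS$. Then:
\begin{enumerate}
\item $\La$ has finite injective dimension. It has finite global dimension if and only if $G$ has no element of order $p$.
\item Every injective $\La$-module $I$ with $\T^{c+1}(I)=0$ has $\fd I\leq c+n$. In particular $\df\La\leq n$.
\item If $M$ is of type $FP_\infty$, then $\E^m(M)$ has codimension $\geq m-n$, and all its subquotients have grade at least $m-n$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $Y$ be a $\La$-module. Tensoring the augmented chain complex of $X$ with $Y$ gives an exact sequence of $\cO[G]$-modules
\begin{equation}\label{res}
0\to C_n(Y)\to\cdots\to C_0(Y)\to Y\to0.
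\end{equation}
Here $C_i(Y)\cong\bigoplus_\sigma\La\otimes_{\La(G_\sigma)}Y$, where $\sigma$ runs through representatives of the orbits of $i$-simplices. This makes $C_i(Y)$ a $\La$-module, in which $\lambda(\sigma\otimes y)=\sigma\otimes\lambda y$ for every simplex $\sigma$ and every $\lambda\in\La(G_\sigma)$. As $G_\sigma$ fixes the faces of $\sigma$ and $\La=\cO[G]\La(G_\sigma)$, the maps in \eqref{res} are $\La$-linear. If $G_\sigma=\bigcup_kU_k$ with $U_k\in\cS$ increasing, then
\begin{equation}\label{colim}
\La\otimes_{\La(G_\sigma)}Y=\varinjlim_k\,\La\otimes_{\La(U_k)}Y.
\end{equation}

(1) The limit in \eqref{colim} is the cokernel of an injective endomorphism of the direct sum of its terms. With \eqref{res} and Shapiro's lemma this gives the bound
\[\id_\La W\leq n+1+\sup_{U\in\cS}\id_{\La(U)}W\]
for the injective dimension of any $\La$-module $W$. By Proposition \ref{small} the Noetherian rings $\La(U)$ all have the same finite injective dimension $d$. So the supremum is $d$ for $W=\La$, which is free over each of them. If $G$ has no element of order $p$, these rings have global dimension $d$, and the supremum is at most $d$ for all $W$.

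Conversely, an element of order $p$ lies in a compact open subgroup $K$, and then $\cO$ has infinite projective dimension over $\La(K)$. As $\cO$ is a $\La(K)$-direct summand of $\cO[G/K]$, the latter has infinite projective dimension over $\La$.

(2) Let $U\in\cS$, let $M$ be a finitely generated right $\La(U)$-module, and let $m>c$. The Auslander condition for $\La(U)$ shows that $\E^m(M)$ has codimension $\geq c+1$. So it has no non-zero map to $I$, and \eqref{tor} gives $\fd_{\La(U)}I\leq c$. Induction, direct sums and direct limits preserve this bound. Hence $\fd_\La C_i(I)\leq c$ by \eqref{colim}, and $\fd_\La I\leq c+n$ by \eqref{res}. By Lemma \ref{vanish} this applies to $I=I^c$.

(3) We may assume that $m>n$. Let $I$ be the injective hull of
\[Q=\E^m(M)/\T^{m-n}(\E^m(M)).\]
Then $\T^{m-n}(Q)=0$, hence $\T^{m-n}(I)=0$, and so $\fd I<m$ by (2). Now \eqref{tor} forces $Q=0$. The last assertion is Lemma \ref{grade}.
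\end{proof}

\subsection{Algebraic groups}

Let $\bG$ be a connected linear algebraic group over $F$, and put $\rho=\rho(\bG)$.

\begin{thm}\label{upper}
For every closed subgroup of $\bG(F)$, the hypotheses of Theorem \ref{general} hold with $n=\rho$ and a suitable $U_0$.
\end{thm}

\begin{proof}
The hypotheses pass to closed subgroups by intersection, so we may take $G=\bG(F)$. Choose a Levi decomposition $\bG=\mathbf N\rtimes\mathbf L$ and a maximal split torus $\bS\subseteq\mathbf L$. Let $\bS_0$ be the identity component of the kernel of the adjoint action of $\bS$ on the Lie algebra of $\bG$. It is central in $\bG$, and $\dim\bS-\dim\bS_0=\rho$. Put
\[Z=\{\lambda(p)\mid\lambda\in X_*(\bS_0)\}.\]
This is a discrete central subgroup, free abelian of finite rank.

Every open subgroup $U\supseteq Z$ with $U/Z$ compact is small. Indeed, a compact open subgroup of $U$ has only finitely many conjugates, so $U$ has a compact open normal subgroup $K$. The group $U/K$ is finitely generated and its centre has finite index. By Schur's theorem its commutator subgroup is finite, so it is an extension of a free abelian group by a finite normal subgroup. Any two such groups $U$ are commensurable, and we let $U_0$ be one of them.

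Let $\mathcal B$ be the reduced Bruhat--Tits building of $\mathbf L$, and let $\Psi$ be the group of $F$-rational characters of $\mathbf L$. The group $\mathbf L(F)$ acts properly, with open stabilisers, on the extended building $\mathcal B\times\Hom(\Psi,\mathbb R)$, whose dimension is $\dim\bS$ \cite[\S2]{Ti}. On the second factor it acts by translations, through the valuations of the characters. Let $\Psi_0\subseteq\Psi$ consist of the characters trivial on $\bS_0$, and put
\[X=\mathcal B\times\Hom(\Psi_0,\mathbb R).\]
This is the quotient of the extended building by $X_*(\bS_0)\otimes\mathbb R$. It is contractible of dimension $\rho$. The group $Z$ acts trivially on $X$ and cocompactly on the fibres of the quotient map. So the stabiliser $L_x\subseteq\mathbf L(F)$ of a point $x\in X$ is open and compact modulo $Z$. Divide $\Hom(\Psi_0,\mathbb R)$ into unit cubes and pass to the barycentric subdivision of $X$. The stabiliser of a simplex then fixes it pointwise, and equals the stabiliser of an interior point $x$.

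Let $G$ act on $X$ through $\mathbf L(F)$, so that $G_x=\mathbf N(F)\rtimes L_x$. Exhaust $\mathbf N(F)$ by an increasing sequence of compact open subsets stable under the compact group $L_x/Z$. Since $\mathbf N$ is unipotent, they generate compact open subgroups $N_k$. Thus $G_x$ is the union of the groups $N_k\rtimes L_x\in\cS$.
\end{proof}

\section{Lower bounds for the defect}

\subsection{Two solvable groups}

Let $q>1$ be a power of $p$, and put $B_s=\qp^s\rtimes\langle\varphi\rangle$, where $\varphi$ acts as multiplication by $q$. Write $R=\La(B_s)$ and $K=\zp^s$.

We call $R/R(f_1,\dots,f_s)$ a \emph{Koszul module} if $f_i\in\La(K)$ and $\La(K)/(f_1,\dots,f_s)$ is free of finite positive rank over $\cO$. We use the same name for right modules. The $f_i$ then form a regular sequence in the power series ring $\La(K)$. So the module is resolved by the Koszul complex $\Kos(f_1,\dots,f_s)$ of free left $R$-modules, and the dual complex resolves $R/(f_1,\dots,f_s)R$. In particular, Koszul modules are $\cO$-free and have grade $s$.

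\begin{prop}\label{block}
Let $(\cO,s)$ be $(\zp,1)$ or $(\fp,2)$. There exist an exact sequence of $R$-modules
\[0\to P_1\to P_0\to M\to0\]
and $R$-linear maps $N\to\E^{s+1}(M)\to Y$ with injective composite, such that $P_0,P_1,N$ are Koszul modules and $M,Y$ are flat over $\cO$.
\end{prop}

\begin{proof}
\emph{The case $(\zp,1)$.} Let $B_1$ act on $\qp$ by affine maps. Let $x$ be the translation by $1$, and put $\nu=1+x+\dots+x^{q-1}$. Since $\varphi x=x^q\varphi$, we have
\[(x^q-1)(\varphi-1)=(\varphi-\nu)(x-1).\]
So right multiplication by $\varphi-1$ maps $P_1=R/R(x^q-1)$ to $P_0=R/R(x-1)$. This is the boundary map of the tree whose vertices are the balls $a+q^n\zp$, each ball being joined to its $q$ maximal proper sub-balls of this form. It is therefore injective with cokernel $M=\zp$, and the displayed identity shows that
\[\E^2(M)=R/\bigl((x^q-1)R+(\varphi-\nu)R\bigr).\]

Let $Y$ be the right module of compactly supported locally constant functions $\qp\to\zp$, with $(fg)(a)=f(ga)$. The characteristic function $e$ of $q\zp$ satisfies $ex^q=e$ and $e\varphi=e\nu$. So $1\mapsto e$ defines a map $\E^2(M)\to Y$. Map $N=R/\nu R$ to $\E^2(M)$ by $1\mapsto x-1$.

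We have $N=\bigoplus_{g\in K\backslash B_1}(\La(K)/\nu)g$, and the cosets $Kg$ correspond bijectively to the balls $g^{-1}\zp$. The summand of a ball maps isomorphically onto the functions which are supported on it and take constant values, with sum zero, on its $q$ maximal sub-balls. Suppose that a non-trivial sum of such functions vanishes, and consider a smallest ball with a non-zero term. All other terms are constant on this ball, so this term is constant on it too. Its value is killed by $q$ and is therefore zero, a contradiction. Hence $N\to Y$ is injective.

\emph{The case $(\fp,2)$.} Write $\La(K)=\fp\kl u,v\kr$, so that $\varphi u=u^q\varphi$ and $\varphi v=v^q\varphi$. Then
\[R=\bigoplus_{n\in\Z}\varphi^nR_0,\qquad R_0=\bigcup_k\fp\kl u^{1/q^k},v^{1/q^k}\kr.\]
In $\Kos(f_1,f_2)$ write $de_i=f_i$ and $de_{12}=f_1e_2-f_2e_1$. The commutation rules show that the formulae
\begin{align*}
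1&\mapsto 1-v^{q-1}\varphi,& e_1&\mapsto(u^{q-1}-v^{q-1}\varphi)e_1,\\
e_2&\mapsto(1-\varphi)e_2,& e_{12}&\mapsto(u^{q-1}-\varphi)e_{12}
\end{align*}
define a chain map $\Kos(u^q,v)\to\Kos(u,v)$. Its dual lifts the map of right modules
\[P_1=R/(u,v)R\longrightarrow P_0=R/(u^q,v)R\]
given by left multiplication by $u^{q-1}-\varphi$. Grade these modules by the powers of $\varphi$. The part $u^{q-1}$ of degree zero is induced from an injection of $\La(K)$-modules, so it is injective. By looking at terms of lowest degree we see that $P_1\to P_0$ is injective. For its cokernel $M$ we obtain
\[\E^3(M)=R/\bigl(Ru+Rv+R(1-v^{q-1}\varphi)\bigr).\]
The class of $u\varphi$ is killed by $u^{q-1}$ and by $v^{q-1}$. So it defines a map from $N=R/R(u^{q-1},v^{q-1})$ to $\E^3(M)$.

Let $Y$ be the quotient of $R_0[1/v]$ by the $R_0$-submodule generated by $1$ and all $(u/v)^{q^n}$ with $n\in\Z$. It is a left $R$-module, with $\varphi$ acting by the $q$-th power map, and $1\mapsto v^{-1}$ defines a map $\E^3(M)\to Y$. An $\fp$-basis of $N$ is given by the elements $\varphi^nu^av^b$ with $n\in\Z$ and $a,b\in\Z[1/p]\cap[0,q-1)$. Such an element maps to the monomial with exponents
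\[\bigl(q^n(1+a),\,q^n(b-q)\bigr)\in[q^n,q^{n+1})\times[-q^{n+1},-q^n).\]
These monomials are distinct, and none of them is an $R_0$-multiple of $1$ or of any $(u/v)^{q^k}$. So they are linearly independent in $Y$.
\end{proof}

\subsection{Products and weight vectors}

\begin{prop}\label{product}
In both cases of Proposition \ref{block}, the ring $\La(B_s^r)$ realises the shift $r$ for every $r\geq1$.
\end{prop}

\begin{proof}
For $R$-modules or complexes $L_i$, let $L_1\boxtimes\dots\boxtimes L_r$ be the base change of $L_1\otimes_\cO\dots\otimes_\cO L_r$ along $R^{\otimes r}\to\La(B_s^r)$.

Suppose that the $L_i$ are Koszul modules. Their defining sequences together form a regular sequence of length $sr$ in $\La(K^r)$. So the $\boxtimes$-product of their Koszul complexes resolves $\boxtimes_iL_i$, and this module has grade $sr$. Moreover, the natural map $\otimes_iL_i\to\boxtimes_iL_i$ is bijective: both sides are the direct sum, over the cosets of $K^r$, of translates of the same finitely generated free $\cO$-module. By right exactness the bijectivity extends to cokernels of maps between Koszul modules, such as $E=\E^{s+1}(M)$.

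Let $C$ be the cone of a map of Koszul complexes lifting $P_1\to P_0$. It has length $s+1$. Give $C$ and $(P_1\to P_0)$ their two-step filtrations. By the previous paragraph, the map
\[C^{\boxtimes r}\to(P_1\to P_0)^{\boxtimes r}=(P_1\to P_0)^{\otimes r}\]
is a quasi-isomorphism on the graded pieces, hence a quasi-isomorphism. As $P_0$, $P_1$ and $M$ are $\cO$-flat, it follows that $C^{\boxtimes r}$ is a finite free resolution of $M^{\boxtimes r}$. The top cohomology of its dual is
\[\E^{(s+1)r}(M^{\boxtimes r})=E^{\boxtimes r}=E^{\otimes r}.\]
Since $N$ and $Y$ are $\cO$-flat, $N^{\otimes r}\to Y^{\otimes r}$ is injective. Hence $N^{\boxtimes r}\to E^{\boxtimes r}$ is injective, and $N^{\boxtimes r}$ has grade $sr$.
\end{proof}

\begin{lem}\label{weights}
Let $\rho=\rho(\bG)$ and $1\leq s\leq[F:\qp]$. For a suitable $q$, the group $\bG(F)$ has a closed subgroup isomorphic to $B_s^\rho$.
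\end{lem}

\begin{proof}
Choose $\rho$ linearly independent weights of a maximal split torus $\bS$ on the Lie algebra, and a cocharacter $\lambda$ which is positive on them. Let $\mathfrak n$ be the sum of all weight spaces whose weights are positive on $\lambda$. It is a subalgebra consisting of nilpotent elements.

Let $\mathfrak a$ be maximal among the $\bS$-stable abelian ideals of $\mathfrak n$, and let $\mathfrak c$ be its centraliser in $\mathfrak n$. If $\mathfrak c\neq\mathfrak a$, then the ideal $\mathfrak c/\mathfrak a$ contains a weight vector which is central in $\mathfrak n/\mathfrak a$. Adjoining a lift of it to $\mathfrak a$ contradicts maximality. So $\mathfrak c=\mathfrak a$, and every weight of $\mathfrak n$ is a weight of $\mathfrak a$ or a difference of two such weights.

Therefore $\mathfrak a$ contains weight vectors $v_1,\dots,v_\rho$ with linearly independent weights $\alpha_1,\dots,\alpha_\rho$. Choose an integer $e\geq1$ and cocharacters $\lambda_k$ of $\bS$ with $\langle\alpha_i,\lambda_k\rangle=e\delta_{ik}$. The groups $\exp(Fv_i)$ and the elements $\lambda_k(p)$ generate a closed subgroup of $\exp(\mathfrak a)\rtimes\bS(F)$ isomorphic to $(F\rtimes q^\Z)^\rho$, where $q=p^e$. It contains $B_s^\rho$ as a closed subgroup.
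\end{proof}

\begin{thm}\label{exact}
Let $G=\bG(F)$, and assume that $\cO=\zp$ or $F\neq\qp$. Then $\La(G)$ realises the shift $\rho(\bG)$, and $\df\La(G)=\rho(\bG)$.
\end{thm}

\begin{proof}
The shift $0$ is realised by free modules. For $\rho(\bG)>0$ combine Proposition \ref{product} with Lemmas \ref{weights} and \ref{transfer}. The upper bound is Theorem \ref{upper}.
\end{proof}

\subsection{Reductive groups}

For reductive groups the whole defect is already visible in $I^0$.

\begin{lem}\label{apartment}
Let $\bG$ be semisimple, with building $\mathcal B$. There is a constant $D$ with the following property. If $\Sigma$ is a finite non-empty set of chambers at mutual distances greater than $D$, then some apartment contains exactly one member of $\Sigma$.
\end{lem}

\begin{proof}
Let $\mathbf P$ be a minimal parabolic subgroup containing the maximal split torus $\bS$. Let $v\in\bigwedge\mathrm{Lie}(\bG)$ span the top exterior power of the Lie algebra of the unipotent radical of $\mathbf P$. Then $\mathbf P$ acts on $v$ by a character $\chi$, whose restriction to $\bS$ is the sum of the positive roots counted with multiplicity. The Weyl conjugates $w\chi$ span $X^*(\bS)\otimes\mathbb R$ and have sum zero. Hence $\max_w|w\chi(a)|^{-1}$ is a proper function of $a\in\bS(F)$.

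Fix a chamber $c_0$ in the apartment $\mathcal A_0$ of $\bS$, and a norm on $\bigwedge\mathrm{Lie}(\bG)$ invariant under the stabiliser of $c_0$, which is compact and open. As $G=\bG(F)$ is transitive on chambers, we can define a function on them by
\[\beta(gc_0)=\|g^{-1}v\|.\]
It satisfies $\beta(bc)=|\chi(b)|^{-1}\beta(c)$ for $b\in\mathbf P(F)$.

Let $c$ be a chamber. The set of $g\in G$ with $gc_0=c$ is open, hence Zariski dense. For each $w$, it is a non-empty Zariski open condition on $g$ that $g^{-1}v$ has a non-zero component of weight $w\chi$. Choose $g$ with $gc_0=c$ satisfying all these conditions, and put $\mathcal A_c=g\mathcal A_0$. Then $\|a^{-1}g^{-1}v\|$ is a proper function of $a\in\bS(F)$. As $\bS(F)$ has finitely many orbits on the chambers of $\mathcal A_0$, only finitely many chambers $c'$ of $\mathcal A_c$ satisfy $\beta(c')\leq\beta(c)$.

Since $\mathbf P(F)\backslash G$ is compact, $\mathbf P(F)$ has finitely many orbits on chambers. Choose $\mathcal A_c$ for one chamber in each orbit, and translate it to the others. Then there is one constant $D$ such that, for every $c$, all the chambers $c'$ above lie within distance $D$ of $c$. Now take $c\in\Sigma$ with $\beta(c)$ maximal. The apartment $\mathcal A_c$ contains $c$ and no other member of $\Sigma$.
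\end{proof}

\begin{thm}\label{reductive}
Let $\bG$ be reductive, $G=\bG(F)$ and $\rho=\rho(\bG)$. For either choice of $\cO$, there is a $\La(G)$-module $M$ of type $FP_\infty$ such that $\E^\rho(M)$ contains a copy of $\La(G)$. Consequently $\fd I^0=\df\La(G)=\rho$.
\end{thm}

\begin{proof}
Let $\mathcal B$ be the building of the derived group $\bG'$. It has dimension $\rho$. By Borel and Harder \cite{BH}, $\bG'(F)$ has a discrete cocompact subgroup $\Gamma$. This is a finitely generated linear group, so it is residually finite and virtually torsion-free. After shrinking $\Gamma$, we may assume that it acts freely on $\mathcal B$ and that the translates of a chamber $c_0$ have mutual distances greater than $D$.

The cellular chains of $\mathcal B$ form a finite free resolution of $\cO$ over $\La(\Gamma)=\cO[\Gamma]$. The dual complex consists of the compactly supported cochains, so $\E^\rho(\cO)=H^\rho_c(\mathcal B,\cO)$. An oriented apartment is a locally finite $\rho$-cycle, and hence defines a linear form on this group. By Lemma \ref{apartment}, every non-zero cochain with finite support in $\Gamma c_0$ pairs non-trivially with some apartment. So the class of $c_0$ generates a free $\cO[\Gamma]$-submodule of $\E^\rho(\cO)$.

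By Lemma \ref{flat}, $M=\cO\otimes_{\cO[\Gamma]}\La(G)$ has the required property. Now \eqref{tor} gives $\fd I^0\geq\rho$, and Theorem \ref{upper} gives $\df\La(G)\leq\rho$.
\end{proof}

\section{The affine group of $\qp$ in characteristic $p$}

In this section $\cO=\fp$, $G=\qp\rtimes\qp^\times$ and $R=\La(G)$. Let $\varphi$ be the element $p$ of the factor $\qp^\times$, and put
\[A_n=\La(p^{-n}\zp\rtimes\zp^\times),\qquad A=A_0,\qquad R_0=\bigcup_{n\geq0}A_n.\]
Then $R=\bigoplus_{n\in\Z}\varphi^nR_0$ is a graded ring. We let $\cS$ be the set of compact open subgroups. The group $G$ acts on the tree of balls in $\qp$ with compact open stabilisers, so Theorem \ref{general} applies and gives $\df R\leq1$.

\subsection{Uniform dimension of induced modules}

We write $\udim Y$ for the supremum of the number of terms in a direct sum of non-zero submodules of $Y$.

\begin{lem}\label{udim}
Let $c\in\{0,1,2\}$, and let $L$ be a finitely generated $A$-module of grade at least $c$. There is an integer $b$ such that $\udim Y\leq b$ for every $n\geq0$ and every quotient $Y$ of $A_n\otimes_AL$ with $\T^{c+1}(Y)=0$.
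\end{lem}

\begin{proof}
Put $\Delta=1+2p\zp$ and $S=\La(\Delta)$, a power series ring in one variable. Let $t_n=[p^{-n}]-1$, where $[a]$ denotes the translation by $a$. Then $t=t_n$ is a normal element in the radical of $A_n$, we have $A_n/tA_n=\La(\zp^\times)$, and $t^{p^n}=t_0$. In particular $Y/tY$ is a quotient of $L/t_0L$. Write $Y[t]$ for the submodule killed by $t$. The finitely generated $A_n$-modules of grade at least $2$ are the finite ones.

If $c=0$, every non-zero submodule of $Y$ has positive rank over the Noetherian domain $\La(p^{-n}\zp\rtimes\Delta)$. The rank of $Y$ is at most $[\zp^\times:\Delta]$ times the number of generators of $L$.

If $c=2$, then $Y$ is finite, and every non-zero submodule meets $Y[t]$. So
\[\udim Y\leq\dim Y[t]=\dim Y/tY\leq\dim L/t_0L.\]

Let $c=1$. Denote by $Y'$ the $t$-power torsion submodule of $Y$, put $Y''=Y/Y'$, and define $L'$ and $L''$ in the same way. It suffices to bound $\udim Y'$ and $\udim Y''$.

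As $Y$ has no non-zero finite submodule, each non-zero submodule of $Y'$ meets $Y[t]$ in a module of positive $S$-rank. For $\gamma\in\Delta$ we have $\gamma t\gamma^{-1}\equiv t$ modulo $t^2$. So the bijection $t\colon Y'/Y[t]\to tY'$ is $S$-linear on the layers of the $t$-adic filtrations, and these two modules have the same $S$-rank. Moreover $Y'/tY'$ embeds in $Y/tY$. Therefore
\[\udim Y'\leq\rk_SY[t]=\rk_S(Y'/tY')\leq\rk_S(L/t_0L).\]

The module $L''$ has grade at least $1$, so it has finite length modulo finite modules \cite[\S3.2]{V}. Multiplication by $t_0^i$ maps $L''/t_0L''$ bijectively onto $t_0^iL''/t_0^{i+1}L''$ for every $i$. Hence $L''/t_0L''$ is finite. Since $Y''$ is a quotient of $A_n\otimes_AL''$, we have $\dim Y''/tY''\leq\dim L''/t_0L''$.

Suppose that $Y''$ contains a direct sum of $k$ non-zero submodules. Saturating the partial sums with respect to $t$ gives a chain $0=Y_0\subsetneq\dots\subsetneq Y_k\subseteq Y''$ such that $t$ is injective on every $Y''/Y_i$. This chain remains a chain of submodules after reduction modulo $t$, and it remains strict by Nakayama's lemma. So $k\leq\dim Y''/tY''$.
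\end{proof}

\subsection{The Auslander condition}

\begin{thm}\label{affine}
The ring $R=\fp\kl\qp\rtimes\qp^\times\kr$ is coherent, and $\df R=0$.
\end{thm}

\begin{proof}
Let $M$ be a finitely presented right $R$-module. For the tree of balls, the resolution \eqref{res} reads
\[0\to M\otimes_AR\xrightarrow{\ \partial\ }M\otimes_AR\to M\to0,\]
where $\partial(m\otimes r)=m\otimes r-m\varphi^{-1}\otimes\varphi r$. If $M_1\subseteq M$ is a finitely generated $A$-submodule, so is $M_0=M_1+M_1\varphi^{-1}A$. Restricting $\partial$ gives an exact sequence
\[0\to M_1\otimes_AR\to M_0\otimes_AR\to C\to0.\]
The module $C$ is of type $FP_\infty$. As $M$ is finitely presented and is the direct limit of the modules $C$, it is a direct summand of one of them. So $M$ is of type $FP_\infty$, and $R$ is coherent.

Since $\T^3=0$, all injective modules have flat dimension at most $3$ by Theorem \ref{general}(2). It remains to prove $\fd I^c\leq c$ for $c\in\{0,1,2\}$. Flat dimension can be tested on finitely presented modules. So by \eqref{tor} it suffices to show that every map $f\colon\E^{c+1}(C)\to I^c$ is zero.

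Put $L=\E^c(M_1)$, computed over $A$. It has grade at least $c$. There is an exact sequence
\[R\otimes_A\E^c(M_0)\xrightarrow{\alpha-\beta}R\otimes_AL\to\E^{c+1}(C)\to R\otimes_A\E^{c+1}(M_0).\]
Here $\alpha$ is induced by the inclusion $M_1\subseteq M_0$ and has degree $0$, while $\beta$ has degree $1$. The cokernel of $\alpha$ embeds in $R\otimes_A\E^{c+1}(M_0/M_1)$. By the Auslander condition for $A$, this cokernel and the last term of the sequence have codimension $\geq c+1$.

Let $X\subseteq I^c$ be the image of $R\otimes_AL$ under $f$, and let $X_n=\varphi^nX_0$ be the image of its part of degree $n$. If $X=0$, then the image of $f$ has codimension $\geq c+1$, and $f=0$ by Lemma \ref{vanish}. Assume that $X\neq0$.

We first find large direct sums in $X$. Let $H$ be the kernel of $\T^c(I^c)\to I^{c+1}$. As $X\subseteq\T^c(I^c)$ and the resolution is minimal, there is a non-zero element $w\in X\cap H$. By Lemma \ref{vanish} we have $H=H^c(\T^c(I^\bullet))$. The projections $\pi_n\colon R\to\varphi^nR_0\subseteq R$ are $R_0$-linear, and $I^\bullet$ is an injective resolution over $R_0$. So they induce $R_0$-linear endomorphisms $\pi_n$ of $H$, which satisfy $\varphi\pi_n\varphi^{-1}=\pi_{n+1}$. The right-hand side of \eqref{local} commutes with direct sums, whence $H=\bigoplus_n\pi_nH$. The element $w$ has only finitely many non-zero components. For large $e$ the sum
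\[R_0w+R_0\varphi^ew+\dots+R_0\varphi^{be}w\]
is therefore direct, where $b$ is the bound of Lemma \ref{udim} for $L$.

This sum is contained in $X_{-n}+\dots+X_n$ for some $n$. Each $(X_i+X_{i+1})/X_{i+1}$ is a quotient of the part of degree $i$ of the cokernel of $\alpha$. Hence $(X_{-n}+\dots+X_n)/X_n$ has codimension $\geq c+1$. Since $\T^{c+1}(I^c)=0$, each of the $b+1$ summands meets $X_n$ non-trivially. Applying $\varphi^{-n}$, we obtain $b+1$ non-zero elements of $X_0$ which generate independent $R_0$-submodules. For large $k$ they lie in the image of $A_k\otimes_AL$. This contradicts Lemma \ref{udim}.
\end{proof}

In the cases of defect zero found above, the dimension theory of \cite{V} extends to finitely presented modules.

\begin{cor}
Let $R$ be $\fp\kl\qp\rtimes\qp^\times\kr$, or $\La(\bG(F))$ with $\rho(\bG)=0$. Then $R$ is coherent, and \eqref{min} holds for all finitely presented modules $M'\subseteq M$. In particular the pseudo-null modules, i.e.\ those of grade at least $2$, form a Serre subcategory of the finitely presented modules.
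\end{cor}

\begin{proof}
If $\rho(\bG)=0$, then $\bG(F)$ is an increasing union of small open subgroups by Theorem \ref{upper}. So $R$ is a union of Noetherian subrings over which it is free, and it is coherent. In both cases $R$ has finite injective dimension and defect zero.

The bidualising spectral sequence therefore gives a finite filtration of $M$ by subquotients of the modules $\E^i\E^i(M)$ with $i\geq j(M)$. By Lemma \ref{grade}, $\Hom_R(M,I^c)=0$ for $c<j(M)$. Hence $j(M)=\inf\{c\mid\Hom_R(M,I^c)\neq0\}$, and the claim follows from the exactness of $\Hom_R(-,I^c)$.
\end{proof}

\end{document}
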